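\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\BDC}{\textup{BDC}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{A Computer-Free Upper Bound on the Capacity of the Binary Deletion Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em binary deletion channel} $\BDC_d$ drops each transmitted bit independently with probability $d$ and does not mark the gaps.
Rubinstein and Con~\cite{RC23} proved that its capacity satisfies $\cC(\BDC_d)\le 0.3745\cdot(1-d)$ for all $d\ge0.68$.
Their proof rests on a large computation, as do the later improvements of their bound.

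We give a short proof, which can be checked by hand, of the slightly stronger bound $\cC(\BDC_d)\le0.372\cdot(1-d)$ for all $d\ge2/3$.
The proof shows that, for every input, the entropy of the output is bounded from below in terms of its expected run counts.
It uses three telescoping sums and one elementary inequality for the binary entropy function.
A part of the same argument gives $\cC(\BDC_d)\le(1-d)\log_2\left(1+2^{-4d/(1+d)}\right)$ for every $d\in(0,1)$.
\end{abstract}
\newpage
\tableofcontents
\newpage

\section{Introduction}\label{sec:intro}

This paper concerns the {\em binary deletion channel} (BDC).
Each bit of the input is deleted independently with probability $d$, and the receiver gets the remaining bits in their original order.
For example, if the second and fourth bits of $100110$ are deleted, the receiver sees $1010$ and is not told where these four bits came from.
The BDC is the basic model of lost synchronization; see the surveys~\cite{Mit09,CR21}.

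The {\em capacity} $\cC(\BDC_d)$ is the largest rate, in bits per transmitted bit, at which one can communicate over this channel with vanishing error probability.
No formula for it is known.
A receiver who was told the deleted positions could achieve rate $1-d$, and for large $d$ the capacity is a constant fraction of this rate.
Our aim is to bound that fraction from above by an argument that a reader can verify in full.

\subsection{Previous Work}\label{subsec:previous}

We recall the results that apply when $d$ is large.

\paragraph{Lower bounds}
Mitzenmacher and Drinea~\cite{MD06} showed that $\cC(\BDC_d)\ge0.1185\cdot(1-d)$ for all $d$.
Rubinstein and Con~\cite[Theorem 1.2]{RC23} raised the constant to $0.1221$.
For more recent progress, see~\cite{Pap26,AD26}.

\paragraph{Upper bounds}
Fertonani and Duman~\cite{FD10} compared the BDC with finite channels whose capacities can be computed by the Blahut-Arimoto algorithm.
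With the work of Dalai~\cite{Dal11} and of Rahmati and Duman~\cite{RD15}, this gave $\cC(\BDC_d)\le0.4143\cdot(1-d)$ for $d\ge0.65$.
Rubinstein and Con~\cite[Theorem 1.1]{RC23} extended the computation to inputs of $28$ bits and obtained $0.3745\cdot(1-d)$ for $d\ge0.68$.
Pinto and Ribeiro~\cite{PR26} reached $31$ bits and obtained $0.3578\cdot(1-d)$ for $d\ge0.64$.

A second approach compares the output with a fixed test distribution~\cite{DMP07,Che19}.
In this way Cheraghchi~\cite{Che19} proved, without a computer, the bound $(1-d)\log_2\frac{1+\sqrt5}{2}\approx0.694\cdot(1-d)$ for $d\ge1/2$.
Soysal~\cite{Soy26} proved the bound $(1-d)/4$ for $d\ge0.65$ with a certificate of $2^{33}$ inequalities.
Papailiopoulos~\cite{Pap26} determined the capacity to within $0.0095$ for all $d$, also with computer assistance; his values give $0.222\cdot(1-d)$ for $d\ge0.7$.

The closest work to ours is Soysal's.
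He follows the distribution of the next six output bits as the input is read from right to left, compares a description length with the entropy of the output, and makes the resulting terms telescope with a table of $2^{26}$ potential values.
Our argument has the same outline.
We follow only two output bits, and three explicit polynomials take the place of the table.

\subsection{Our results}\label{subsec:our-results}

Our main result implies the upper bound of Rubinstein and Con on its whole range.\footnote{We write $\log$ for the base $2$ logarithm and $\ln$ for the natural one. Capacity is measured in bits. Entropy and mutual information are measured in nats, and $h(t)=-t\ln t-(1-t)\ln(1-t)$.}

\begin{theorem}\label{thm:main}
For every $d\in[2/3,1]$,
\[
\cC(\BDC_d)\le(1-d)\log\frac{22}{17}\le0.372\cdot(1-d)\;.
\]
In particular, $\cC(\BDC_d)\le0.3745\cdot(1-d)$ for every $d\ge0.68$.
\end{theorem}

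The idea is as follows.
An output with few runs is cheap to describe, so it carries little information.
An output with many runs is more expensive to describe, but we show that most of its entropy is noise produced by the channel.
The simplest form of this trade-off already gives a closed formula.

\begin{theorem}\label{thm:closed}
For every $d\in(0,1)$,
\[
\cC(\BDC_d)\le(1-d)\log\left(1+2^{-4d/(1+d)}\right)\;.
\]
\end{theorem}

The coefficient of $1-d$ here tends to $\log(5/4)<0.322$ as $d\to1$, and it is below $0.3745$ for $d\ge0.79$.
To cover the remaining values of $d$, we also count the runs of length one.

The proofs use only Fano's inequality, Jensen's inequality and basic properties of entropy.
The contribution is their simplicity: the computer-assisted constants of~\cite{PR26,Soy26,Pap26} are better than ours.
We treat only the upper bound theorem of~\cite{RC23}.
The lower bound in that paper is an independent result, which we neither use nor reprove.

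\subsection{Organization}\label{subsec:organization}

In Section~\ref{sec:theory}, we reduce the problem to a lower bound on the entropy of the output of a fixed input, and express that bound through pairs of consecutive output bits.
In Section~\ref{sec:entropy}, we estimate the resulting expression and prove both theorems.

\section{Upper Bound Theory}\label{sec:theory}

This section contains the information theory that we need.
Section~\ref{subsec:runs} turns an entropy inequality into a capacity bound, and Section~\ref{subsec:two-bits} sets up the quantities with which we prove such inequalities.

\subsection{From Runs to Capacity}\label{subsec:runs}

A {\em run} of a binary string $y$ is a maximal block of equal bits.
Let $R(y)$ be the number of runs of $y$, and let $S(y)$ be the number of its runs of length one.
The next lemma combines the usual test distribution argument with the passage to larger deletion probabilities found in~\cite{RD15,Soy26}.

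\begin{lemma}\label{lem:reduction}
Let $d_0\in(0,1)$ and $\kappa,\mu,K\in\mathbb R$.
Suppose that for every binary string $x$, of any length, the output $Y$ of $\BDC_{d_0}$ on $x$ satisfies
\begin{equation}\label{eq:hypothesis}
H(Y)\ge\E\left[\kappa R(Y)-\mu S(Y)\right]-K\;.
\end{equation}
If $\lambda>1$ and
\[
\theta:=\frac1\lambda\left(e^{\mu-\kappa}+\frac{e^{-\kappa}}{\lambda-1}\right)<1\;,
\]
then $\cC(\BDC_d)\le(1-d)\log\lambda$ for every $d\in[d_0,1]$.
\end{lemma}

\begin{proof}
Let $X$ be a random $n$-bit input, and let $Y$ be the output of $\BDC_d$ on $X$.
We may generate $Y$ by keeping each bit of $X$ with probability $(1-d)/(1-d_0)$, and sending the resulting string $X'$ through $\BDC_{d_0}$.
Applying~\eqref{eq:hypothesis} to each value of $X'$ gives
\[
H(Y\mid X)\ge H(Y\mid X,X')=H(Y\mid X')\ge\E\left[\kappa R(Y)-\mu S(Y)\right]-K\;.
\]

Give each finite string $y$ the weight $\omega(y)=\lambda^{-|y|}e^{-\kappa R(y)+\mu S(y)}$.
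This is a product over the runs of $y$, with a factor $e^{\mu-\kappa}/\lambda$ for a run of length one and $e^{-\kappa}\lambda^{-\ell}$ for a run of length $\ell\ge2$.
Summed over all lengths, these factors give $\theta$.
A nonempty string is determined by its first bit and its run lengths, so the total weight is $\Omega=1+2\sum_{r\ge1}\theta^r<\infty$.
Since relative entropy is nonnegative,
\[
H(Y)\le\E\ln\frac{\Omega}{\omega(Y)}=(1-d)n\ln\lambda+\E\left[\kappa R(Y)-\mu S(Y)\right]+\ln\Omega\;.
\]
Subtracting, $I(X;Y)\le(1-d)n\ln\lambda+K+\ln\Omega$.
The lemma follows from Fano's inequality.
\end{proof}

\subsection{The Next Two Surviving Bits}\label{subsec:two-bits}

From now on, fix $d\in(0,1)$ and a string $x\in\{0,1\}^n$.
Let $p=1-d$, and let $Y$ be the output of $\BDC_d$ on $x$.
We write $O(1)$ for a quantity bounded independently of $x$ and $n$, and $A\approx B$ for $A=B+O(1)$.
For a sequence $(f_i)$, put
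\[
\av f=p\sum_{i=1}^nf_i\;,
\]
which is the expected sum of $f$ over the surviving positions of $x$.

Extend $x$ by $x_i=0$ for $i>n$, and apply the channel to these bits as well.
The infinite output is then $\tilde Y=Y000\cdots$, a function of $Y$.
For $i\ge0$, let $\xi_i$ and $\eta_i$ be the values of the first two surviving bits strictly after position $i$.
Denote
\[
u_i=\Pr[\xi_i=1],\qquad v_i=\Pr[\xi_i=0],\qquad
a_i=\Pr[\xi_i\eta_i=10],\qquad b_i=\Pr[\xi_i\eta_i=01]\;,
\]
and, for $i\ge1$,
\[
q_i=\Pr[\xi_i\ne x_i],\qquad s_i=\Pr[\xi_i\ne x_i,\ \eta_i=x_i]\;.
\]
The survival of position $i$ is independent of $(\xi_i,\eta_i)$.
Thus $\av q$ is the expected number of occurrences of $01$ and $10$ in $\tilde Y$, and $\av s$ is the expected number of occurrences of $010$ and $101$.
These counts differ from $R(Y)$ and $S(Y)$ only because of the first and last runs of $Y$, so
\begin{equation}\label{eq:counts}
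\av q\approx\E R(Y),\qquad\av s\approx\E S(Y)\;.
\end{equation}

Let $\alpha_i=a_i/u_i$ and $\beta_i=b_i/v_i$.
The padding ensures that $v_i>0$, and we set $\alpha_i=0$ when $u_i=0$.
Let $J$ be the first surviving position after $i$, so that $\Pr[J=j]=pd^{j-i-1}$ for $j>i$.
Given $J$, the bit $\eta_i$ differs from $\xi_i=x_J$ with probability $q_J$.
Hence
\begin{equation}\label{eq:cond}
\alpha_i=\E[q_J\mid\xi_i=1],\qquad\beta_i=\E[q_J\mid\xi_i=0]\;,
\end{equation}
whenever the conditioning event has positive probability.

We bound the entropy of $Y$ by revealing a position in the input.
This is the classical way to bound the entropy of a hidden Markov process from below~\cite{Bir62}, and it plays the role of the entropy increment bound in~\cite{Soy26}.

\begin{lemma}\label{lem:chain}
It holds that
\begin{equation}\label{eq:chain}
H(Y)\ge\av{u\,h(\alpha)+v\,h(\beta)}\;.
\end{equation}
Moreover, for any fixed continuous concave function $g$ on $[0,1]$ with $g(0)=0$,
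\begin{equation}\label{eq:jensen}
\av{u\,g(\alpha)+v\,g(\beta)}\ge\av{g(q)}-O(1)\;.
\end{equation}
\end{lemma}

\begin{proof}
Let $P_k$ be the $k$th surviving position.
Given $P_k=i$, the pair $(\tilde Y_{k+1},\tilde Y_{k+2})$ has the law of $(\xi_i,\eta_i)$ and is independent of $\tilde Y_1,\dots,\tilde Y_k$.
By the chain rule, and since conditioning reduces entropy,
\[
H(Y)\ge\sum_{k=1}^nH(\tilde Y_{k+2}\mid\tilde Y_1,\dots,\tilde Y_{k+1},P_k)
=\sum_{k=1}^n\sum_{i\ge1}\Pr[P_k=i]\,H(\eta_i\mid\xi_i)\;.
\]
For $i\le n$ we have $\sum_{k=1}^n\Pr[P_k=i]=p$, and $H(\eta_i\mid\xi_i)=u_ih(\alpha_i)+v_ih(\beta_i)$.
This proves~\eqref{eq:chain}.

By~\eqref{eq:cond} and Jensen's inequality,
\[
u_ig(\alpha_i)+v_ig(\beta_i)\ge\E g(q_J)=\sum_{j>i}pd^{j-i-1}g(q_j)\;.
\]
Sum this over $1\le i\le n$.
As $q_j=0$ for $j>n$, the right side becomes $\sum_{j=1}^n(1-d^{j-1})g(q_j)=\sum_{j=1}^ng(q_j)+O(1)$, which proves~\eqref{eq:jensen}.
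\end{proof}

\section{Bounding the Entropy of the Output}\label{sec:entropy}

It remains to compare the right side of~\eqref{eq:chain} with $\av q$ and $\av s$.
In Section~\ref{subsec:telescoping}, we find three polynomials whose sums are determined by $\av q$ and $\av s$, up to a bounded error.
In Section~\ref{subsec:inequality}, we bound the entropy by a linear combination of these sums.
In Section~\ref{subsec:results}, we deduce the theorems.

\subsection{Three Telescoping Sums}\label{subsec:telescoping}

Define
\[
w_i=u_iv_i,\qquad z_i=v_ia_i+u_ib_i,\qquad\delta_i=a_i-b_i,\qquad\sigma_i=\alpha_i+\beta_i\;.
\]
The three polynomials are $w$, $z$ and $\delta^2$.
Note that $z=w\sigma$ and $\delta=u\alpha-v\beta$.
Expanding the squares and using $u+v=1$ gives
\begin{equation}\label{eq:squares}
u\alpha^2+v\beta^2=\delta^2+w\sigma^2\;.
\end{equation}

\begin{lemma}\label{lem:telescope}
It holds that
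\begin{align*}
(1+d)\av{q^2}&\approx\av q\;,&
(1+d)\av z&\approx d\av{q^2}+d\av s\;,\\
\av w&\approx d\av{q^2}\;,&
(1+d)\av{\delta^2}&\approx p\av{q^2}+2d\av z-2d\av s\;.
\end{align*}
\end{lemma}

\begin{proof}
We claim that, for every $i\ge1$,
\begin{align}
w_{i-1}&=d\,w_i+pd\,q_i^2\;,\label{eq:w}\\
z_{i-1}&=d^2z_i+pd\,(q_i^2+s_i)\;,\label{eq:z}\\
\delta_{i-1}^2&=d^2\delta_i^2+p^2q_i^2+2pd\,(z_i-s_i)\;.\label{eq:delta}
\end{align}
Exchanging the symbols $0$ and $1$ preserves $w,z,\delta^2,q,s$, so we may assume $x_i=1$.
Dropping the index $i$, we have $q=v$ and $s=b$.
Conditioning on whether position $i$ survives gives
\[
u_{i-1}=p+du,\qquad v_{i-1}=dv,\qquad a_{i-1}=pv+da,\qquad b_{i-1}=db\;.
\]
Therefore
\begin{align*}
w_{i-1}&=(p+du)\,dv=d\,uv+pd\,v^2\;,\\
z_{i-1}&=dv\,(pv+da)+(p+du)\,db=d^2z+pd\,(v^2+b)\;,\\
\delta_{i-1}^2&=(pv+d\delta)^2=d^2\delta^2+p^2v^2+2pd\,v\delta\;,
\end{align*}
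and $v\delta=va-(1-u)b=z-b$.
This proves the claim.

Now sum~\eqref{eq:w}--\eqref{eq:delta} over $1\le i\le n$.
Shifting the index of a bounded sequence changes its sum by $O(1)$, and $1-d^2=p(1+d)$.
This gives the relations for $\av w$, $\av z$ and $\av{\delta^2}$.
Finally, $w=q(1-q)$, so $\av q=\av{q^2}+\av w\approx(1+d)\av{q^2}$.
\end{proof}

The first recursion also restricts the possible values of $\sigma$.

\begin{lemma}\label{lem:range}
If $w_i>0$, then $\min\{u_i,v_i\}/d\le\sigma_i\le1/\sqrt d$.
\end{lemma}

\begin{proof}
Iterating~\eqref{eq:w} gives $w_i=d\sum_{j>i}pd^{j-i-1}q_j^2=d\,\E q_J^2$.
Drop the index $i$.
By~\eqref{eq:squares}, \eqref{eq:cond}, Jensen's inequality and $0\le q_J\le1$,
\[
w\sigma^2\le u\alpha^2+v\beta^2\le\E q_J^2=\frac wd\le\E q_J=u\alpha+v\beta\le\max\{u,v\}\,\sigma\;.
\]
Both bounds follow, since $w=\min\{u,v\}\max\{u,v\}$.
\end{proof}

\subsection{Entropy Versus Runs}\label{subsec:inequality}

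We need two estimates for the binary entropy function.
The first is classical (see~\cite{Top01}).

\begin{claim}\label{claim:scalar}
Let $0<t\le1/2$.
\begin{enumerate}
\item[(i)] $h(t)\ge4\ln2\cdot t(1-t)$.
\item[(ii)] If $\frac32t\le\sigma\le\sqrt{3/2}$, then
\[
\frac{h(t)}{t(1-t)}+\frac{17}5\sigma-2\sigma^2\ge\frac{59}{15}\;.
\]
\end{enumerate}
\end{claim}

We prove the claim at the end of this subsection, after using it for the main lemma.

\begin{lemma}\label{lem:main}
For every $d\in(0,1)$,
\begin{equation}\label{eq:first}
H(Y)\ge\frac{4d\ln2}{1+d}\,\E R(Y)-O(1)\;.
\end{equation}
For $d=2/3$,
\begin{equation}\label{eq:second}
H(Y)\ge\frac43\E R(Y)-\frac25\E S(Y)-O(1)\;.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:chain} with $g=h$ and Claim~\ref{claim:scalar}(i) give $H(Y)\ge4\ln2\av w-O(1)$.
By Lemma~\ref{lem:telescope}, $\av w\approx\frac d{1+d}\av q$.
Together with~\eqref{eq:counts}, this proves~\eqref{eq:first}.

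Now let $d=2/3$.
The function $g(t)=h(t)+2t^2$ is concave, because $h''(t)=-1/(t(1-t))\le-4$.
By Lemma~\ref{lem:chain} and~\eqref{eq:squares},
\begin{align*}
H(Y)&\ge\av{u\,g(\alpha)+v\,g(\beta)}-2\av{u\alpha^2+v\beta^2}\\
&\ge\av{h(q)-2w\sigma^2}+2\av{q^2}-2\av{\delta^2}-O(1)\;.
\end{align*}
If $w_i>0$, Lemma~\ref{lem:range} allows us to apply Claim~\ref{claim:scalar}(ii) with $t=\min\{u_i,v_i\}$ and $\sigma=\sigma_i$.
Here $h(t)=h(q_i)$ and $t(1-t)=w_i$, so
\[
h(q_i)-2w_i\sigma_i^2\ge\frac{59}{15}w_i-\frac{17}5z_i\;.
\]
If $w_i=0$, both sides vanish.
Hence
\begin{equation}\label{eq:linear}
H(Y)\ge\frac{59}{15}\av w-\frac{17}5\av z+2\av{q^2}-2\av{\delta^2}-O(1)\;.
\end{equation}
At $d=2/3$, Lemma~\ref{lem:telescope} gives
\begin{align*}
\av{q^2}&\approx\frac35\av q\;,&
\av z&\approx\frac6{25}\av q+\frac25\av s\;,\\
\av w&\approx\frac25\av q\;,&
\av{\delta^2}&\approx\frac{39}{125}\av q-\frac{12}{25}\av s\;.
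\end{align*}
Substituting into~\eqref{eq:linear}, the coefficients of $\av q$ and $\av s$ are
\[
\frac{118}{75}-\frac{102}{125}+\frac65-\frac{78}{125}=\frac43
\qquad\text{and}\qquad
-\frac{34}{25}+\frac{24}{25}=-\frac25\;.
\]
By~\eqref{eq:counts}, this proves~\eqref{eq:second}.
\end{proof}

\begin{proof}[Proof of Claim~\ref{claim:scalar}]
Put $m=1-2t$ and $y=m^2$, so that $t(1-t)=(1-y)/4$.
The Taylor expansion of the entropy is
\[
h(t)=\ln2-\sum_{j\ge1}\frac{y^j}{2j(2j-1)}\;,\qquad\text{where}\qquad\sum_{j\ge1}\frac1{2j(2j-1)}=\ln2\;.
\]
Dividing by $(1-y)/4$ gives
\[
\frac{h(t)}{t(1-t)}=\sum_{k\ge0}c_ky^k\;,\qquad c_k=4\ln2-\sum_{j=1}^k\frac2{j(2j-1)}>0\;.
\]
This proves (i).
Since $\ln2>0.693$, the first four terms give
\begin{equation}\label{eq:series}
\frac{h(t)}{t(1-t)}\ge2.772+0.77y+0.43y^2+0.3y^3\;.
\end{equation}

The left side of (ii) is concave in $\sigma$, so it suffices to check the two endpoints.
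At $\sigma=\sqrt{3/2}>1.224$, it is at least
\[
2.772+3.4\cdot1.224-3=3.9336>\frac{59}{15}\;.
\]
At $\sigma=\frac32t=\frac34(1-m)$, we have $\frac{17}5\sigma-2\sigma^2=1.425-0.3m-1.125y$.
By~\eqref{eq:series}, the left side of (ii) minus $59/15$ is then at least
\[
0.26-0.3m-0.355y+0.43y^2+0.3y^3\;.
\]
From $(3m-2)^2\ge0$ we get $0.3m\le0.1+0.225y$, and from $y(y-\frac12)^2\ge0$ we get $y^3\ge y^2-y/4$.
The last display is therefore at least
\[
0.16-0.655y+0.73y^2\;,
\]
which is positive because $0.655^2<0.43<4\cdot0.16\cdot0.73$.
\end{proof}

\subsection{Results}\label{subsec:results}

Both theorems now follow from Lemma~\ref{lem:reduction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:second}, the hypothesis~\eqref{eq:hypothesis} holds with $d_0=2/3$, $\kappa=4/3$ and $\mu=2/5$.
Take $\lambda=22/17$.
Since $e^{-14/15}<0.394$ and $e^{-4/3}<0.264$,
\[
\theta<\frac{17}{22}\left(0.394+\frac{17}5\cdot0.264\right)=\frac{21.9572}{22}<1\;.
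\]
Thus $\cC(\BDC_d)\le(1-d)\log(22/17)$ for all $d\ge2/3$, and $\log(22/17)=0.3719\ldots<0.372$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By~\eqref{eq:first}, the hypothesis~\eqref{eq:hypothesis} holds with $d_0=d$, $\kappa=4d\ln2/(1+d)$ and $\mu=0$.
Here $\theta=e^{-\kappa}/(\lambda-1)$, which is less than $1$ for every $\lambda>1+2^{-4d/(1+d)}$.
Letting $\lambda$ decrease to this value completes the proof.
\end{proof}

\begin{thebibliography}{DMP07}

\bibitem[AD26]{AD26}
A.~Aghajan and T.~M. Duman.
Lower bounds on deletion channel capacity in the high-deletion regime via channel composition.
arXiv:2611.36585, 2026.

\bibitem[Bir62]{Bir62}
J.~J. Birch.
Approximations for the entropy for functions of Markov chains.
{\em Annals of Mathematical Statistics}, 33(3), 1962.

\bibitem[Che19]{Che19}
M.~Cheraghchi.
Capacity upper bounds for deletion-type channels.
{\em Journal of the ACM}, 66(2), 2019. arXiv:1711.01630.

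\bibitem[CR21]{CR21}
M.~Cheraghchi and J.~Ribeiro.
An overview of capacity results for synchronization channels.
{\em IEEE Transactions on Information Theory}, 67(6), 2021.

\bibitem[Dal11]{Dal11}
M.~Dalai.
A new bound on the capacity of the binary deletion channel with high deletion probabilities.
In {\em Proc. IEEE ISIT}, 2011.

\bibitem[DMP07]{DMP07}
S.~Diggavi, M.~Mitzenmacher, and H.~D. Pfister.
Capacity upper bounds for the deletion channel.
In {\em Proc. IEEE ISIT}, 2007.

\bibitem[FD10]{FD10}
D.~Fertonani and T.~M. Duman.
Novel bounds on the capacity of the binary deletion channel.
{\em IEEE Transactions on Information Theory}, 56(6), 2010.

\bibitem[MD06]{MD06}
M.~Mitzenmacher and E.~Drinea.
A simple lower bound for the capacity of the deletion channel.
{\em IEEE Transactions on Information Theory}, 52(10), 2006.

\bibitem[Mit09]{Mit09}
M.~Mitzenmacher.
A survey of results for deletion channels and related synchronization channels.
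{\em Probability Surveys}, 6, 2009.

\bibitem[Pap26]{Pap26}
D.~Papailiopoulos.
Binary deletion channel capacity to within one hundredth of a bit.
arXiv:2609.19412, 2026.

\bibitem[PR26]{PR26}
M.~Pinto and J.~Ribeiro.
Improved capacity upper bounds for the deletion channel using a parallelized Blahut-Arimoto algorithm.
arXiv:2604.05867, 2026.

\bibitem[RC23]{RC23}
I.~Rubinstein and R.~Con.
Improved upper and lower bounds on the capacity of the binary deletion channel.
In {\em Proc. IEEE ISIT}, 2023. arXiv:2305.07156.

\bibitem[RD15]{RD15}
M.~Rahmati and T.~M. Duman.
Upper bounds on the capacity of deletion channels using channel fragmentation.
{\em IEEE Transactions on Information Theory}, 61(1), 2015.

\bibitem[Soy26]{Soy26}
\"O.~Soysal.
A new upper bound on the binary deletion channel capacity.
arXiv:2609.13351, 2026.

\bibitem[Top01]{Top01}
F.~Tops{\o}e.
Bounds for entropy and divergence for distributions over a two-element set.
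{\em Journal of Inequalities in Pure and Applied Mathematics}, 2(2), 2001.

\end{thebibliography}

\end{document}
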